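\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill $\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\bf Infinitely many solutions for periodic Schr\"odinger equations with sign-changing nonlinearity: band edge, critical growth and arbitrary defocusing parameter}
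\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $-\Delta u+V(x)u=f(x,u)$ in $\R^N$ with periodic coefficients, a strongly indefinite linear part, and a nonlinearity whose primitive changes sign. Gu and Zhou obtained infinitely many geometrically distinct solutions when $0$ lies inside a spectral gap and $f$ is odd, subcritical and has a small defocusing part. We prove their theorem without its oddness and Lipschitz assumptions, and we obtain the same conclusion when $0$ is the upper end of the gap, and for critical growth if $N\ge4$. For $f=|u|^{q-2}u-\lambda|u|^{r-2}u$, with $q$ close to the critical exponent (and $r$ not too small if $N=3$), we obtain infinitely many solutions for \emph{every} $\lambda>0$.
\end{abstract}

\section{Introduction}

This paper deals with the number of solutions of
\begin{equation}\label{eq}
-\Delta u+V(x)u=f(x,u)\quad\text{in }\R^N,\qquad u(x)\to0\ \text{ as }|x|\to\infty,
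\end{equation}
where $N\ge2$, and $V$ and $f$ are continuous and $1$-periodic in $x_1,\dots,x_N$. A solution is a bounded weak solution in $H^1_{loc}(\R^N)$. Two solutions are \emph{geometrically distinct} if they are not $\Z^N$-translates of each other. For $L=-\Delta+V$ we use one of the following conditions.
\begin{description}
\item[$(\mathbf V_0)$] $\sigma(L)\cap(-\infty,0)\neq\emptyset$ and $\mu:=-\sup\big(\sigma(L)\cap(-\infty,0)\big)>0$.
\item[$(\mathbf V)$] $(\mathbf V_0)$ holds and $\mu_0:=\dist(0,\sigma(L))>0$.
\end{description}
Thus $(\mathbf V)$ places $0$ inside a bounded gap, while $(\mathbf V_0)$ also allows $0$ to be the bottom of the band above the gap. Put $F(x,t)=\int_0^tf(x,s)\,ds$ and $\tilde F=\frac12tf-F$. In both cases the functional
\[
\varphi(u)=\frac12\int_{\R^N}\big(|\nabla u|^2+Vu^2\big)\,dx-\int_{\R^N}F(x,u)\,dx
\]
is strongly indefinite. Let $2^*=2N/(N-2)$ for $N\ge3$ and $2^*=\infty$ for $N=2$.

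Under $(\mathbf V)$, Kryszewski and Szulkin \cite{KS} found infinitely many geometrically distinct solutions for odd nonlinearities of Ambrosetti--Rabinowitz type, for which $F\ge0$. Multibump solutions without oddness were constructed in \cite{Ack,Chen,KS2}, following the work \cite{CZR,Sere}. For sign-changing $F$, Chen and Wang \cite{CW} obtained one nontrivial solution under $(\mathbf V)$ and the following conditions.
\begin{description}
\item[$(\mathbf f_1)$] $|f(x,t)|\le C(1+|t|^{p-1})$ for some $p\in(2,2^*)$.
\item[$(\mathbf f_2)$] $f(x,t)=o(t)$ as $t\to0$, uniformly in $x$.
\item[$(\mathbf f_3)$] There are $q\in(2,2^*)$ and $\rho_0,D_1,D_2>0$ such that $F\ge0$, $\tilde F\ge D_1|t|^q$ and $|f|\le D_2|t|^{q-1}$ for $|t|\ge\rho_0$, and
\[
s_1+2\kappa D_2\big(\rho_0^{q-2}+s_2/D_1\big)<\mu_0 .
\]
Here $s_1$ and $s_2$ are the suprema of $|f/t|$ and $|\tilde F/t^2|$ over $x\in\R^N$, $0<|t|\le\rho_0$, and $\kappa$ is the larger of the $L^q$-operator norms of the positive and negative spectral projections of $L$.
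\end{description}
Gu and Zhou \cite{GZ} proved that there are infinitely many geometrically distinct solutions if, in addition, $f$ is odd in $t$ and $|f(x,t+s)-f(x,t)|\le C|s|(1+|t|^{p-1})$ for small $|s|$. The basic example is
\begin{equation}\label{model}
-\Delta u+V(x)u=|u|^{q-2}u-\lambda|u|^{r-2}u,\qquad 2<r<q,
\end{equation}
with $q<2^*$ and $\lambda>0$ small in terms of $\mu_0$. Abstract existence and multiplicity theorems which apply for small $\lambda$ are given in \cite{BB,BBS}.

For large $\lambda$, Bieganowski \cite{B1} found one nontrivial solution of \eqref{model}, and asked what happens for intermediate $\lambda$. In \cite{B2} he obtained infinitely many solutions for large $\lambda$ and a nonempty open set of potentials. All these results assume $0\notin\sigma(L)$ and subcritical growth. The papers \cite{BD,Med,WZ} allow $0\in\sigma(L)$, but there $F\ge0$ and $0$ is the \emph{lower} end of the gap. For critical growth and $N\ge4$, one nontrivial solution was found by Chabrowski and Szulkin \cite{CS}.

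To treat the upper end of the gap we consider $f=g-\lambda h$, where $g,h$ are continuous and periodic in $x$, have primitives $G,H$, and satisfy
\begin{description}
\item[$(\mathbf G)$] There are $2<r<q<2^*$, $2<\gamma_h<\gamma_g$ and $c_0>0$ such that, for all $x$ and $t$,
\[
c_0|t|^q\le tg\le c_0^{-1}|t|^q,\qquad c_0|t|^r\le th\le c_0^{-1}|t|^r,\qquad \gamma_gG\le tg,\qquad th\le\gamma_hH .
\]
\end{description}
Our main results are the following.

\begin{theorem}\label{thm1}
Equation \eqref{eq} has infinitely many geometrically distinct solutions in each of the following cases.
\begin{description}
\item[(i)] $(\mathbf V)$ and $(\mathbf f_1)$--$(\mathbf f_3)$ hold.
\item[(ii)] $(\mathbf V_0)$ holds, $f=g-\lambda h$ with $(\mathbf G)$, and $0<\lambda\le\lambda_0$. The number $\lambda_0>0$ depends only on $N,\mu,\|V\|_\infty,r,c_0,\gamma_g,\gamma_h$.
\item[(iii)] $(\mathbf V)$ holds, $N\ge4$, $f=|t|^{2^*-2}t-\lambda h(x,t)$ where $h$ satisfies $(\mathbf f_1)$ and $(\mathbf f_2)$, and $|\lambda|$ is sufficiently small.
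\end{description}
\end{theorem}

\begin{theorem}\label{thm2}
Let $(\mathbf V_0)$ hold and let $2<r<2^*$.
\begin{description}
\item[(i)] If $N=3$, assume that $r>3+\sqrt3$, or that $r>4$ and $(\mathbf V)$ holds; in other dimensions assume nothing more. Then there is $q_0\in(r,2^*)$ such that \eqref{model} has infinitely many geometrically distinct solutions for every $q\in(q_0,2^*)$ and \textbf{every} $\lambda>0$.
\item[(ii)] There is $\lambda_\infty>0$ such that \eqref{model} has infinitely many geometrically distinct solutions for every $q\in(r,\infty)$ and every $\lambda\ge\lambda_\infty$.
\end{description}
\end{theorem}

Under $(\mathbf V)$ all these solutions belong to $H^1(\R^N)$. If $0\in\sigma(L)$ they belong to $W^{2,r}(\R^N)$, and we do not claim that they are square integrable.

\begin{remark}
{\rm i)} Theorem \ref{thm1}{\rm(i)} contains the theorem of \cite{GZ}. In {\rm(ii)}, unlike in $(\mathbf f_3)$, the admissible range of $\lambda$ does not shrink as the positive spectrum approaches $0$. Part {\rm(iii)} includes the pure critical equation $Lu=|u|^{2^*-2}u$.

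{\rm ii)} Theorem \ref{thm2}{\rm(i)} answers the question in \cite{B1}, with no exceptional value of $\lambda$, for every potential and $q\in(q_0,2^*)$. The number $q_0$ depends on $V$ and $r$. We have not been able to decide whether every $\lambda>0$ is admissible for all $2<r<q<2^*$. For general exponents our results leave out a compact interval of parameters $\lambda$.
\end{remark}

We do not use the $\tau$-topology or a pseudo-index. Like Pankov \cite{Pan}, we approximate $\R^N$ by large tori. We show that a linking which is confined to a uniformly bounded region gives infinitely many solutions. As in \cite{Ack,Chen,KS2}, the reason is that isolated solutions with a nontrivial local invariant can be glued. Our invariant is a version for sequences of the critical groups of Gromoll and Meyer (see \cite{Chang}). Since $L$ may not be invertible, we glue by a slowly varying rotation of three copies of the equation, a device familiar from excision arguments in index theory. For intermediate $\lambda$ no global bound on Palais--Smale sequences is known, and we confine the linking to a region of concentrated functions.

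Section 2 contains the estimates on tori, and Section 3 the multiplicity criterion. Theorems \ref{thm1} and \ref{thm2} are proved in Sections 4 and 5.

\section{Preliminaries}

In Sections 2 and 3 we assume $(\mathbf V_0)$, the bound $|f(x,t)|\le C(|t|^{r-1}+|t|^{p-1})$ with finite exponents $2\le r<p\le2^*$, and one of the following.
\begin{description}
\item[$(\mathbf A_1)$] $r=2$, and $(\mathbf V)$ and $(\mathbf f_2)$ hold.
\item[$(\mathbf A_2)$] $r>2$, and $tf(x,t)\le-c|t|^r+C|t|^p$ with $c>0$.
\end{description}
For $n\ge3$ let $\T_n=\R^N/n\Z^N$ and $E_n=H^1(\T_n)$. Constants are independent of $n$ unless stated otherwise, and sequences are indexed by an infinite set of integers $n$. The letter $K$ denotes a unit lattice cube, and $K^*$ is the union of $K$ and its neighbours. Put
\[
\fa(u,v)=\int_{\T_n}(\nabla u\cdot\nabla v+Vuv),\qquad \fa(u)=\fa(u,u),\qquad \varphi_n(u)=\tfrac12\fa(u)-\int_{\T_n}F(x,u).
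\]
For Lipschitz $\chi$ we have
\begin{equation}\label{ims}
\fa(\chi u,w)=\fa(u,\chi w)+\int\nabla\chi\cdot(u\nabla w-w\nabla u),\qquad
\fa(\chi u)=\fa(u,\chi^2u)+\int|\nabla\chi|^2u^2 .
\end{equation}

Cutting off a periodic eigenfunction gives a Weyl sequence, so the spectrum of $L$ on $\T_n$ lies in $\sigma(L)$. Write $u=u^-+u^+\in E_n^-\oplus E_n^+$ for the splitting along the negative and the nonnegative eigenvalues. The space $E_n^-$ has finite dimension. We use the seminorm and norm
\[
[u]^2=\fa(u^+)-\fa(u^-)=\fa(u)+2[u^-]^2,\qquad \|u\|=[u]+\|u\|_r .
\]
Dual norms refer to $\|\cdot\|$. Note that $|\fa(u,v)|\le[u][v]$ and $\|u\|\le C\|u\|_{H^1}$.

On $E_n^-$ the spectrum lies in $[-\|V\|_\infty,-\mu]$. Interior elliptic estimates give $\|w\|_{L^\infty(K)}\le C\sum_{j=0}^N\|L^jw\|_{L^2(K^*)}$. Hence
\begin{equation}\label{minus}
\|w\|_{H^1}^2+\sum_K\big(\|w\|_{L^\infty(K)}^2+\|Lw\|_{L^\infty(K)}^2\big)\le C[w]^2,\qquad w\in E_n^- .
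\end{equation}
Let $|\xi|_{1,2}=(\sum_K\|\xi\|_{L^1(K)}^2)^{1/2}$, so that $|\xi|_{1,2}\le\|\xi\|_s$ for $1\le s\le2$. By \eqref{minus}, $|\int\xi w|\le C|\xi|_{1,2}[w]$ for $w\in E_n^-$. Since $[u^-]^2=-\fa(u,u^-)$, we get
\begin{equation}\label{uminus}
[u^-]\le C|f(\cdot,u)|_{1,2}+C\|\varphi_n'(u)\| .
\end{equation}
The constants in \eqref{minus} and \eqref{uminus} depend only on $N$, $\mu$ and $\|V\|_\infty$.

\begin{lemma}\label{embed}
We have $|u|_*:=(\sum_K\|u\|_{H^1(K)}^r)^{1/r}\le C_0\|u\|$. In particular, $\|u\|_s\le C_s\|u\|$ for finite $s\in[r,2^*]$.
\end{lemma}
\begin{proof}
Let $\chi_K$ be translates of one cut-off function, equal to $1$ on $K$ and supported in $K^*$. Put $d_K=\|\chi_Ku\|_{H^1}$ and $d=(\sum d_K^r)^{1/r}$. By \eqref{ims}, $d_K^2\le\fa(u,\chi_K^2u)+C\|u\|_{L^r(K^*)}^2$. Multiply by $d_K^{r-2}$ and sum. Since
\[
\Big\|\sum_Kd_K^{r-2}\chi_K^2u\Big\|_{H^1}^2\le C\sum_Kd_K^{2r-2}\le Cd^{2r-2},
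\]
we obtain $d^r\le C[u]d^{r-1}+Cd^{r-2}\|u\|_r^2$, and so $d\le C\|u\|$. The last assertion follows from the Sobolev inequality on each cube.
\end{proof}

Thus $\varphi_n\in C^1(E_n)$, and $\varphi_n,\varphi_n'$ are bounded on bounded sets, uniformly in $n$. On $E_n^k$, $k\le3$, we use the norm $\max_j\|U_j\|$, and we sum $\fa$ and $[\cdot]^2$ over the components.

\begin{lemma}\label{rot}
Let $\Sigma_n\subset\T_n$ have bounded cardinality and let $R_n\to\infty$. Put $\theta_n=\theta(\dist(\cdot,\Sigma_n)/R_n)$, where $\theta$ is Lipschitz on $[0,\infty)$ and constant on $[2,\infty)$. Let $J$ be a skew-symmetric $k\times k$ matrix and $O_n=\exp(\theta_nJ)$. Then, for large $n$ and uniformly in $U,W\in E_n^k$,
\[
\|O_n^{\pm1}U\|\le C_1\|U\|,\qquad \fa(O_nU,W)=\fa(U,O_n^{-1}W)+o(1)\|U\|\|W\|,
\]
where $C_1\ge1$ depends only on $V$ and $r$.
\end{lemma}
\begin{proof}
By H\"older's inequality over the cubes, Lemma \ref{embed} and $r<2^*$,
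\begin{equation}\label{slow}
\big\||\nabla\theta_n|(|U|+|\nabla U|)\big\|_2\le CR_n^{N(\frac12-\frac1r)-1}\|U\|=o(1)\|U\| .
\end{equation}
Fix $t\in\R$ and put $O^t=\exp(t\theta_nJ)$. As in \eqref{ims}, for large $n$,
\[
|\fa(O^tU,W)|\le|\fa(U,O^{-t}W)|+o(1)\|U\|\|W\|_{H^1}\le C\|U\|\|W\|_{H^1},
\]
with $C$ independent of $t,\theta,J$. Taking $W=(O^tU)^-$ gives $[(O^tU)^-]\le C\|U\|$. Therefore
\[
-C\|U\|^2\le\fa(O^tU)=\fa(U)+2t\,b_n(U)+t^2\int|\nabla\theta_n|^2|JU|^2,\qquad b_n(U)=\sum_i\int\partial_i\theta_n\,JU\cdot\partial_iU .
\]
Using \eqref{slow} and both signs of $t$, we find $|b_n(U)|\le C|t|^{-1}\|U\|^2$ for $n\ge n(t)$. Since $t$ is arbitrary, $b_n(U)=o(1)\|U\|^2$. Hence $\fa(O_n^{\pm1}U)=\fa(U)+o(1)\|U\|^2$. Together with the bound on $[(O_n^{\pm1}U)^-]$, this gives the first assertion. Polarization gives the second.
\end{proof}

We say that a function $\xi$ is \emph{dominated} by $W$ if, pointwise,
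\begin{equation}\label{dom}
\begin{array}{ll}
|\xi|\le\eps|W|+C_\eps|W|^{p-1}\ \text{ for every }\eps>0&\text{in case }(\mathbf A_1),\\[2pt]
|\xi|\le C(|W|^{r-1}+|W|^{p-1}),\quad \xi\cdot W\le-c|W|^r+C|W|^p&\text{in case }(\mathbf A_2).
\end{array}
\end{equation}

\begin{lemma}\label{small}
Given $M$ and the constants in \eqref{dom}, there is $\rho_*>0$ with the following property. Let $W_n\in E_n^k$ satisfy $\|W_n\|\le M$ and $\sup_K\|W_n\|_{L^p(K)}\le\rho_*$. Suppose that $\fa(W_n,w)=\int\xi_n\cdot w+o(1)\|w\|$ uniformly in $w$, where $\xi_n$ is dominated by $W_n$. Then $\|W_n\|\to0$.
\end{lemma}
\begin{proof}
Let $m_K=\|W_n\|_{L^p(K)}\le\rho_*\le1$, so that $\sum m_K^r\le C\|W_n\|^r$. In case $(\mathbf A_1)$ the norms $[\cdot]$, $\|\cdot\|$ and $\|\cdot\|_{H^1}$ are uniformly equivalent. Testing with $W_n^+-W_n^-$ gives
\[
\|W_n\|\le C\eps\|W_n\|+CC_\eps\Big(\sum m_K^{2p-2}\Big)^{1/2}+o(1)\le C(\eps+C_\eps\rho_*^{p-2})\|W_n\|+o(1).
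\]
Choose $\eps$ and then $\rho_*$ small. In case $(\mathbf A_2)$, testing with $W_n^-$ gives $[W_n^-]^2\le C\sum m_K^{2r-2}+o(1)$. Testing with $W_n$ then gives
\[
[W_n]^2+c\|W_n\|_r^r\le C\sum(m_K^p+m_K^{2r-2})+o(1)\le C(\rho_*^{p-r}+\rho_*^{r-2})\|W_n\|^r+o(1).
\]
The left side is at least $c_M\|W_n\|^r$ with $c_M>0$, so a small $\rho_*$ suffices again.
\end{proof}

Let $\cK_M$ be the set of weak solutions $u\in H^1_{loc}(\R^N)$ of $Lu=f(x,u)$ with $|u|_*\le C_0M$, where the sum now runs over all cubes of $\R^N$. It contains $0$. Suppose that $\|z_n\|\le M$, $\varphi_n'(z_n)\to0$ and $y_n\in\Z^N$. Then a subsequence of $z_n(\cdot+y_n)$ converges weakly in $H^1_{loc}$ and a.e.\ to an element of $\cK_M$.

By elliptic regularity (see \cite{BK} if $p=2^*$), each $u\in\cK_M$ is bounded, tends to $0$ at infinity and lies in $W^{2,r}(\R^N)$. Under $(\mathbf V)$ it also lies in $H^1(\R^N)$. Indeed, let $\chi=\exp(\alpha\min\{|x|,2j-|x|\})$. The invertibility of $L$ and \eqref{ims} give $\|\chi u\|_{H^1}\le C\|\chi f(\cdot,u)\|_2+C\alpha\|\chi u\|_{H^1}$. As $f(x,u(x))=o(|u(x)|)$ at infinity, for small $\alpha>0$ this bounds $\|\chi u\|_{H^1}$ independently of $j$.

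\begin{definition}
A sequence $z_n\in E_n$ is \emph{regular} if it is bounded, $\varphi_n'(z_n)\to0$, and
\[
\lim_{m\to\infty}\limsup_{n}\int_{\{|z_n|>m\}}|z_n|^p=0 .
\]
It is \emph{tight} at the sets $\Sigma_n\subset\T_n$ if
\[
\lim_{R\to\infty}\limsup_{n}\int_{\{\dist(x,\Sigma_n)>R\}}(|z_n|^r+|z_n|^p)=0 .
\]
\end{definition}
If $p<2^*$, the first of these two limits vanishes for every bounded sequence.

\begin{lemma}\label{split}
Let $(z_n)$ be regular with $0<\inf\|z_n\|\le\sup\|z_n\|\le M$. Along a subsequence there are sets $\Sigma_n=\{y_n^1,\dots,y_n^l\}$ of lattice points, with $l\ge1$ and mutual distances in $\T_n$ tending to infinity, such that $(z_n)$ is tight at $\Sigma_n$ and
\[
z_n(\cdot+y_n^i)\to u^i\in\cK_M\setminus\{0\}\ \text{ in }L^p_{loc},\qquad \varphi_n(z_n)\to\sum_{i=1}^l\int_{\R^N}\tilde F(x,u^i).
\]
\end{lemma}
\begin{proof}
Take $\rho_*$ from Lemma \ref{small} for the bound $C_1M$ and $\xi_n=f(x,W_n)$. The number of cubes with $\|z_n\|_{L^p(K)}>\rho_*$ is bounded, and by Lemma \ref{small} it is positive for large $n$. Along a subsequence these cubes form $l$ clusters of bounded diameter whose mutual distances diverge. Choose $y_n^i$ in the $i$-th cluster. By regularity and Vitali's theorem, the translates converge strongly in $L^p_{loc}$ along a subsequence. So $u^i\ne0$.

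Suppose tightness fails. Then, along a subsequence, the integral of $|z_n|^r+|z_n|^p$ over $\{\dist(x,\Sigma_n)>R_n'\}$ stays away from $0$ for some $R_n'\to\infty$. By the pigeonhole principle there is $R_n\in[\sqrt{R_n'},R_n'/2]$ such that the integral over $\{R_n\le\dist(x,\Sigma_n)\le2R_n\}$ tends to $0$. Apply Lemma \ref{rot} to plane rotations, with $\theta=\pi/2$ on $[0,1]$ and $\theta=0$ on $[2,\infty)$. For $W_n=z_n\cos\theta_n$ we get $\|W_n\|\le C_1M$ and
\[
\fa(W_n,w)=\fa(z_n,w\cos\theta_n)+o(1)\|w\|=\int f(x,W_n)w+o(1)\|w\| .
\]
Lemma \ref{small} gives $\|W_n\|\to0$, a contradiction. The last limit follows from $\varphi_n(z_n)=\int\tilde F(x,z_n)+o(1)$.
\end{proof}

\section{A multiplicity criterion}

We use singular homology with coefficients in $\Z_2$. For a $C^1$ functional $\Phi$ on a Banach space, an open set $U$ and $a<b$, put
\[
U^a=\{u\in U:\Phi(u)<a\},\qquad \cH(U;a,b)=H_*(U^b,U^a).
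\]
Unless stated otherwise, maps between such groups are induced by inclusions.

A \emph{descent flow} is the flow of a locally Lipschitz field $Y$ with $\|Y\|\le1$ and $\Phi'Y\le-\frac12\|\Phi'\|\|Y\|$. Given $a''<a$ and $\delta>0$, there is such a field with $\|Y\|=1$ on $\{\Phi\ge a,\ \|\Phi'\|\ge\delta\}$ and $Y=0$ on $\{\Phi\le a''\}$: normalize and cut off a pseudo-gradient field. Along a piece of trajectory of length $\ell$ on which $\|\Phi'\|\ge\omega$, the functional drops by at least $\omega\ell/2$.

\begin{definition}
Let $\Phi_n$ be $C^1$ functionals on Banach spaces $X_n$, and let $z_n\in X_n$. We call $(\Phi_n,z_n)$ \emph{$\rho$-isolated} if there are $\Lambda>0$ and a nondecreasing function $\omega:(0,\rho]\to(0,\infty)$ such that, for each $s$ and all large $n$,
\[
\|\Phi_n'(u)\|\le\Lambda\ \text{ if }\|u-z_n\|\le\rho,\qquad \|\Phi_n'(u)\|\ge\omega(s)\ \text{ if }s/2\le\|u-z_n\|\le\rho .
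\]
\end{definition}
In this situation we subtract constants so that $\Phi_n(z_n)=0$, and we write $B_s$ for the open ball $B(z_n,s)$. Put $\eps(s)=s\,\omega(s)/16$. For large $n$, a descent trajectory which crosses the shell $s/2\le\|u-z_n\|\le s$ drops by at least $4\eps(s)$. A \emph{test map} is a map
\[
\cH(B_s;a,b)\to\cH(B_t;a',b'),\qquad 0<2s\le t\le\rho/2,\quad -\eps(s)\le a\le a'<0<b\le b'\le\eps(t).
\]
Here $s,t$ are fixed. The levels may depend on $n$, provided that $a'$ and $b$ stay away from $0$.

\begin{lemma}\label{test}
If one test map is nonzero for all large $n$, then so is every test map.
\end{lemma}
\begin{proof}
Fix two test maps. Put $\eps_*=\eps(\rho/2)$, and let $\hat a<0$ be an upper bound for the levels $a'$ of both. Let $j$ be either of them. It suffices to show that, for large $n$, $j\neq0$ if and only if the map
\[
i:\cH(B_{\rho/4};\hat a,\eps_*)\to\cH(B_{\rho/2};\hat a,\eps_*)
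\]
is nonzero.

Choose $\eta\in(0,s/2)$ with $\Lambda\eta<\min\{|\hat a|,\eps(s),\inf_nb\}$. Take a descent flow with unit speed on $\{\Phi_n\ge-\eps_*,\ \|\Phi_n'\|\ge\omega(2\eta)\}$ which is stationary on $\{\Phi_n\le-2\eps_*\}$. Let $\psi$ be its map at time $5\eps_*/\omega(2\eta)$. A trajectory starting below $\eps_*$ drops by less than $3\eps_*$. So trajectories from $B_{\rho/4}^{\eps_*}$ stay in $B_{\rho/2}$, and those from $B_{\rho/2}^{\eps_*}$ stay in $B_\rho$. Each of the latter either ends below $-\eps_*$ or meets $B_\eta$. In the second case it starts above $\hat a$, and it ends in $B_s^b$ or below $-3\eps(s)$. Thus
\[
\psi:(B_{\rho/2}^{\eps_*},B_{\rho/2}^{\hat a})\to(B_s^b\cup B_\rho^a,B_\rho^a).
\]

It follows that $i$ factors through $H_*(B_s^b\cup B_{\rho/2}^a,B_{\rho/2}^a)$. By excision this group is $\cH(B_s;a,b)$, and its map to the target of $i$ factors through $j$. Hence $i\ne0$ implies $j\ne0$.

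Conversely, $\psi$ induces a map from the target of $i$ to $H_*(B_t^{b'}\cup B_\rho^{a'},B_\rho^{a'})\cong\cH(B_t;a',b')$. A trajectory from $B_s^b$ which leaves $B_t$ is by then below $-3\eps(t)<a'$. So the flow keeps $B_s^b$ inside $B_t^{b'}\cup B_\rho^{a'}$, and therefore $j$ factors through $i$.
\end{proof}

We call a $\rho$-isolated sequence \emph{essential} if its test maps are nonzero for all large $n$. By Lemma \ref{test}, this does not depend on the choice of $\omega$.

\begin{lemma}\label{ess}
Let $(\Phi_n,z_n)$ be $\rho$-isolated and essential.
\begin{description}
\item[(i)] $\inf_{B(z_n,\rho)}\|\Phi_n'\|=0$ for all large $n$.
\item[(ii)] If $(\Psi_n,z_n')$ is also $\rho$-isolated and essential, then so is $\Phi_n(u)+\Psi_n(v)$ at $(z_n,z_n')$, for the maximum norm on the product.
\item[(iii)] If $((1-\tau_n)\Phi_n+\tau_n\Psi_n,z_n)$ is $\rho$-isolated for every sequence $\tau_n\in[0,1]$, then $(\Psi_n,z_n)$ is essential.
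\end{description}
\end{lemma}
\begin{proof}
(i) Let $\eps=\eps(\rho/4)$. If $n$ is large and the infimum is positive, a descent flow which is stationary below $-2\eps$ moves $B_{\rho/4}^\eps$ into $B_{\rho/2}^{-\eps}$ within $B_{\rho/2}^\eps$. The corresponding test map is then zero.

(ii) Take $\Lambda$ and $\omega$ common to both factors. The sum is $\rho$-isolated with $2\Lambda$ and $\omega$. Choose $s\le\rho/4$ with $2s\Lambda\le\eps(\rho/2)$, and put $\eps=\eps(s)/3$. For each factor, the test map $\cH(B_s;-3\eps,\eps)\to\cH(B_{\rho/2};-\eps,\eps(\rho/2))$ factors through the map induced by
\[
(B_s^\eps,B_s^{-3\eps})\subset(B_{2s},B_{2s}^{-\eps}).
\]
By the K\"unneth formula for open pairs, the product of these two inclusions is nonzero in homology. This product factors through the test map $\cH(B_s;-2\eps,2\eps)\to\cH(B_{2s};-2\eps,2\eps)$ of the sum.

(iii) Since $(\tau_n)$ is arbitrary, one choice of $\Lambda$ and $\omega$ serves all $\Phi_n^\tau=(1-\tau)\Phi_n+\tau\Psi_n$. Put $\eps=\eps(\rho/4)/3$. If $2\Lambda\rho|\tau-\tau'|\le\eps$, then $|\Phi_n^\tau-\Phi_n^{\tau'}|\le\eps$ on $B_\rho$. So the test map $\cH(B_{\rho/4};-3\eps,\eps)\to\cH(B_{\rho/2};-\eps,3\eps)$ of $\Phi_n^\tau$ factors through the test map $\cH(B_{\rho/4};-2\eps,2\eps)\to\cH(B_{\rho/2};-2\eps,2\eps)$ of $\Phi_n^{\tau'}$. Finitely many steps lead from $\tau=0$ to $\tau=1$.
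\end{proof}

We return to $\varphi_n$. If $\cK_M$ consists of finitely many $\Z^N$-orbits, then the $L^r$-distances between its distinct elements have a positive lower bound. This holds because $\|u-v(\cdot-y)\|_r^r\to\|u\|_r^r+\|v\|_r^r$ as $|y|\to\infty$. For $U\in\R^k$ write $\mathbf f(x,U)=(f(x,U_j))_{j\le k}$.

\begin{lemma}\label{isol}
Suppose that $\cK_{M+1}$ has finitely many orbits. Then the following holds for all small $\rho>0$. Let $Z_n\in E_n^k$, $\|Z_n\|\le M$, have components which are regular and tight at sets $\Sigma_n$ of lattice points of bounded cardinality. Let $O_n(x)$ be continuous fields of orthogonal matrices which are permutation matrices when $\dist(x,\Sigma_n)\le R_n$, where $R_n\to\infty$. For $\tau_n\in[0,1]$ put
\[
\mathbf f_n(x,U)=(1-\tau_n)\mathbf f(x,U)+\tau_nO_n^{-1}\mathbf f(x,O_nU).
\]
If $\|U_n-Z_n\|\le2\rho$ and $\fa(U_n,w)=\int\mathbf f_n(x,U_n)\cdot w+o(1)\|w\|$ uniformly in $w$, then $\|U_n-Z_n\|\to0$.
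\end{lemma}
\begin{proof}
Put $W_n=U_n-Z_n$. The function $\mathbf f_n(x,U)$ is dominated by $U$, with constants depending only on $f$. It equals $\mathbf f(x,U)$ within distance $R_n$ of $\Sigma_n$. By tightness, $Z_n$ therefore satisfies the same approximate equation as $U_n$.

Let $y_n\in\Sigma_n$. Along subsequences, corresponding components of $U_n(\cdot+y_n)$ and $Z_n(\cdot+y_n)$ converge to elements of $\cK_{M+1}$ at $L^r$-distance at most $2\rho$. For small $\rho$ these limits coincide. Hence $W_n(\cdot+y_n)\to0$ in $L^2_{loc}$.

Let $d_n=\mathbf f_n(x,U_n)-\mathbf f_n(x,Z_n)$, and let $\xi_n$ equal $d_n$ on $\{|Z_n|\le\nu|W_n|\}$ and $0$ elsewhere. For a small $\nu>0$, depending only on $f$, the function $\xi_n$ is dominated by $W_n$. In case $(\mathbf A_2)$ this follows from
\[
d_n\cdot W_n=\mathbf f_n(x,U_n)\cdot U_n-\mathbf f_n(x,U_n)\cdot Z_n-\mathbf f_n(x,Z_n)\cdot W_n .
\]
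Moreover $|d_n-\xi_n|\le C(|Z_n|^{r-1}+|Z_n|^{p-1})$. By tightness, the part of $d_n-\xi_n$ outside the $R$-neighbourhood of $\Sigma_n$ has small dual norm when $R$ and $n$ are large. The part inside tends to $0$ in $L^{p/(p-1)}$, by regularity and Vitali's theorem. Thus $\fa(W_n,w)=\int\xi_n\cdot w+o(1)\|w\|$. Since $\|W_n\|\le1$ and $\|W_n\|_p\le C\rho$, Lemma \ref{small} applies for small $\rho$.
\end{proof}

\begin{proposition}\label{crit}
Let $a<a_1<b_1<b$ with $0\notin[a,b]$, let $d,M>0$, and let $0<\delta_n\to0$. Suppose that for all large $n$ there are open sets $\cD_n\subset E_n$ with the following properties.
\begin{description}
\item[(C1)] The map $\cH(\cD_n;a,b_1)\to\cH(E_n;a_1,b)$ of $\varphi_n$ is nonzero.
\item[(C2)] $\|\varphi_n'(u)\|\ge3(b-a)/d$ if $a\le\varphi_n(u)\le b$ and $\dist(u,\partial\cD_n)\le d$.
\item[(C3)] The sets $\cC_n=\{u\in\cD_n:a\le\varphi_n(u)\le b,\ \|\varphi_n'(u)\|\le\delta_n\}$ lie in $\{\|u\|\le M\}$, and every sequence $z_n\in\cC_n$ is regular.
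\end{description}
Then $\cK_{C_1(M+1)}$ contains infinitely many geometrically distinct solutions.
\end{proposition}
\begin{proof}
Suppose that $\cK=\cK_{C_1(M+1)}$ has finitely many orbits. Fix $\rho\le\min\{d,1/2\}$ as in Lemma \ref{isol}, so small that distinct elements of $\cK$ are at $L^r$-distance at least $5\rho$.

\emph{Step 1: an essential sequence.} The sets $\cC_n$ stay away from $0$ because $0\notin[a,b]$. Apply Lemma \ref{split}, and Lemma \ref{isol} with $k=1$ and $O_n=1$, to subsequences. We obtain a nondecreasing $\omega>0$ such that, for each $s\le\rho$ and all large $n$,
\begin{equation}\label{shell}
\|\varphi_n'(u)\|\ge\omega(s)\quad\text{whenever } z\in\cC_n\text{ and } s/2\le\|u-z\|\le2\rho .
\end{equation}
In Lemma \ref{split} we have $l(5\rho)^r\le M^r$. So the limit points of all sequences $\varphi_n(z_n)$ with $z_n\in\cC_n$ form a finite set. Choose $t_0<\dots<t_m$ outside this set, with $t_0\in(a,a_1)$, $t_m\in(b_1,b)$ and $t_{i+1}-t_i\le\eps(\rho/4)$.

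Take a descent flow with unit speed on $\{\varphi_n\ge a,\ \|\varphi_n'\|\ge\delta_n\}$. Let $\cU$ be the union of the forward trajectories from $\cD_n^{t_m}$. It is open and forward invariant. By (C2), a point of $\cU$ at a level $\ge a$ lies in $\cD_n$ or within distance $d$ of $\partial\cD_n$. Hence, for large $n$, such a point belongs to $\cC_n$ if $\|\varphi_n'\|\le\delta_n$ there. Also by (C2), $B(z,\rho)\subset\cD_n$ for $z\in\cC_n$.

The map in (C1) factors through $\cH(\cU;t_0,t_m)$. By the exact sequences of triples, $\cH(\cU;\alpha,\beta)\ne0$ for two consecutive points $\alpha,\beta$ of the partition. Along a subsequence they do not depend on $n$.

Choose a maximal $2\rho$-separated family of points $z$ in $\cC_n\cap\varphi_n^{-1}[\alpha,\beta]$. By \eqref{shell}, the balls $B(z,\rho/8)$ cover this set for large $n$. Within time $3(\beta-\alpha)/\delta_n$, a trajectory from $\cU^\beta$ falls below $\alpha$ or meets this set. If it afterwards leaves the corresponding ball $B(z,\rho/4)$, it also falls below $\alpha$. By excision,
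\[
\bigoplus_z\cH(B(z,\rho/4);\alpha,\beta)\to\cH(\cU;\alpha,\beta)
\]
is onto. Since $B(z,\rho/2)^\beta\subset\cU$, there is $z_n$ in the family such that
\[
\cH(B(z_n,\rho/4);\alpha,\beta)\to\cH(B(z_n,\rho/2);\alpha,\beta)
\]
is nonzero. Along a subsequence $\varphi_n(z_n)$ converges to a point of $(\alpha,\beta)$, so this is a test map. Thus $(\varphi_n,z_n)$ is $\rho$-isolated and essential. Pass to a further subsequence, with $\Sigma_n$ and $u^1$ as in Lemma \ref{split}.

\emph{Step 2: there are no distant pairs.} For $y\in\Z^N$ put
\[
m_n(y)=\inf\big\{\|\varphi_n'(v)\|:\ \|v\|\le C_1(M+1),\ \|v-z_n-z_n(\cdot-y)\|_r\le4\rho\big\}.
\]
If $\liminf_nm_n(y)=0$, a local limit gives $v_y\in\cK$ with $\|v_y-u^1-u^1(\cdot-y)\|_r\le4\rho$. We have $\|u^1\|_r\ge5\rho$. So there is $R$ such that, for large $|y|$, the $L^r$-norm of $v_y$ is at least $\rho/2$ on both $\{|x|<R\}$ and $\{|x-y|<R\}$. As $\cK$ has finitely many orbits, this is impossible for large $|y|$.

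Hence $\liminf_nm_n(y)>0$ for all large $|y|$. We can therefore choose $y_n\in\Z^N$ with $|y_n|\to\infty$ so slowly that
\begin{equation}\label{pos}
m_n(y_n)>0\quad\text{for all large }n,
\end{equation}
and that $|y_n|$ is negligible compared with $n$ and with the mutual distances in $\Sigma_n$.

\emph{Step 3: gluing.} Let $z_n'=z_n(\cdot-y_n)$, $Z_n=(z_n,z_n',z_n')$ and $\Phi_n(U)=\sum_{j=1}^3\varphi_n(U_j)$. By translation invariance and Lemma \ref{ess}(ii), $(\Phi_n,Z_n)$ is essential.

Let $J$ generate the rotations about $(1,1,1)$, normalized so that $\exp(\frac{2\pi}3J)(v_1,v_2,v_3)=(v_2,v_3,v_1)$. Define $O_n$ as in Lemma \ref{rot}, using the sets $\Sigma_n+y_n$, the radii $R_n=|y_n|/3$, and $\theta=2\pi/3$ on $[0,1]$, $\theta=0$ on $[2,\infty)$. Then $O_n$ is the identity within distance $R_n$ of $\Sigma_n$, and the cyclic permutation within distance $R_n$ of $\Sigma_n+y_n$. By tightness,
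\[
\|(O_nZ_n)_1-z_n-z_n'\|_r\to0 .
\]
By Lemma \ref{rot}, uniformly for bounded $U$, the derivative of $(1-\tau_n)\Phi_n+\tau_n\Phi_n\circ O_n$ at $U$ is
\[
w\mapsto\fa(U,w)-\int\mathbf f_n(x,U)\cdot w+o(1)\|w\| .
\]
Lemma \ref{isol}, with the sets $\Sigma_n\cup(\Sigma_n+y_n)$, shows that these functionals are $\rho$-isolated at $Z_n$ for every $(\tau_n)$. By Lemma \ref{ess}(iii) and (i), $\inf_{B(Z_n,\rho)}\|(\Phi_n\circ O_n)'\|=0$ for large $n$.

For large $n$ and $U\in B(Z_n,\rho)$, the function $v=(O_nU)_1$ is admissible in $m_n(y_n)$, and $\|\varphi_n'(v)\|\le C_1\|(\Phi_n\circ O_n)'(U)\|$. Thus $m_n(y_n)=0$, contrary to \eqref{pos}.
\end{proof}

\begin{remark}\label{global}
Let $p<2^*$. Suppose that each $\varphi_n$ satisfies the Palais--Smale condition, and that its critical points with values in $[a,b]$ have norm at most $M-1$. Then {\rm(C2)} and {\rm(C3)} hold with $\cD_n=E_n$ and suitable $\delta_n$.
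\end{remark}

We verify (C1) by the following form of linking.

\begin{lemma}\label{link}
Let $\cM\subset\cD_n^{b_1}$ be a compact $m$-dimensional manifold with $\partial\cM\subset\cD_n^a$ (possibly empty). Let $\cO\subset E_n$ be open, let $\Theta:E_n\to\R^m$ be continuous, and put $\cZ=\cO\cap\Theta^{-1}(0)$. Assume that $\varphi_n\ge a_1$ on $\cZ$ and $\varphi_n\ge b$ on $\partial\cO\cap\Theta^{-1}(0)$. If $\cM$ meets $\cZ$ in exactly one point, near which $\Theta|_{\cM}$ is a local homeomorphism, then {\rm(C1)} holds.
\end{lemma}
\begin{proof}
The set $\cZ\cap E_n^b$ is closed in $E_n^b$ and misses $E_n^{a_1}$. Excision gives
\[
H_m(E_n^b,E_n^{a_1})\to H_m(E_n^b,E_n^b\setminus\cZ)\cong H_m(\cO^b,\cO^b\setminus\cZ)\xrightarrow{\ \Theta_*\ }H_m(\R^m,\R^m\setminus\{0\}).
\]
This composition sends the fundamental class of $\cM$ to the generator.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

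We regard functions in $C_c^\infty(\R^N)$ as elements of $E_n$ for large $n$. For such a function $e$ with $\fa(e)>0$, put
\[
\cM(e,T,R)=\{te+w:\ 0\le t\le T,\ w\in E_n^-,\ [w]\le R\},\qquad \Theta_s(u)=(u^-,\|u^+\|-s).
\]
On this cell $\Theta_s(te+w)=(te^-+w,t\|e^+\|-s)$ is affine and injective. Moreover $\|e^+\|^2\ge\fa(e)$ and $[e^-]\le C$. So for all small $s>0$, independently of $n$, the map $\Theta_s$ has exactly one zero in the cell, and it is an interior point.

By $(\mathbf A_1)$ or $(\mathbf A_2)$, $\varphi_n(u)\ge c\|u\|^r-C\|u\|^p$ on the unit ball of $E_n^+$. Hence for small $s$ there is $a>0$ with
\begin{equation}\label{sphere}
\varphi_n\ge3a\quad\text{on }\Theta_s^{-1}(0).
\end{equation}
Lemma \ref{link}, with $\cO=E_n$ and $a_1=2a$, now shows:
\begin{equation}\label{cell}
\text{if }\cM(e,T,R)\subset\cD_n^{b_1}\text{ and }\varphi_n\le0\text{ on its boundary, then (C1) holds for all }b>b_1 .
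\end{equation}

\begin{lemma}\label{geom}
Assume in addition that $F\ge-\frac{\mu'}2t^2$ with $0\le\mu'<\mu$, and that $F/t^2\to\infty$ uniformly as $|t|\to\infty$. Then {\rm(C1)} holds with $\cD_n=E_n$ and positive levels independent of $n$.
\end{lemma}
\begin{proof}
Let $\eta>0$. Since $N\ge2$, there is $e\in C_c^\infty$ with arbitrarily small support, $\|e\|_{H^1}\le\eta$, and $e=1$ on some ball $\Omega$. By Poincar\'e's inequality, $\fa(e)>0$ if the support is small. For $u=te+w$ with $w\in E_n^-$ we have
\[
\fa(u)+\mu'\|u\|_2^2\le-(1-\mu'/\mu)[w]^2+C\eta t[w]+C\eta^2t^2 .
\]
Therefore, with $c_1,C_2>0$ independent of $\eta$,
\begin{equation}\label{upper}
\varphi_n(u)\le c_1\big(C_2^2\eta^2t^2-[w]^2\big)-\int\Big(F(x,u)+\frac{\mu'}2u^2\Big).
\end{equation}
By \eqref{minus} we can fix $\eta$ so small that $\|w\|_\infty\le T/2$ on $\cM(e,T,C_2\eta T)$, for every $T$. On the face $t=T$ we then have $u\ge T/2$ in $\Omega$, so $\varphi_n\le0$ there if $T$ is large. By \eqref{upper}, $\varphi_n\le0$ on the other faces, and $\varphi_n\le c_1C_2^2\eta^2T^2$ on the cell. Apply \eqref{cell}.
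\end{proof}

In cases (i) and (ii) we have $\tilde F\ge c|t|^q-C$ and $|f|\le C(1+|t|^{q-1})$. On a fixed torus a Palais--Smale sequence therefore satisfies $\|u\|_q^q\le C_n+o(\|u\|)$ and $\|u\|_{H^1}^2\le C_n(1+\|u\|_q^q)+o(\|u\|)$. It is bounded, so each $\varphi_n$ satisfies the Palais--Smale condition. By Remark \ref{global}, it remains to check the hypotheses of Lemma \ref{geom} and to bound the critical points with $\varphi_n\le b$ uniformly in $n$.

\medskip
\begin{proof}[Proof of Theorem \ref{thm1}(i)]
Condition $(\mathbf A_1)$ holds. By $(\mathbf f_3)$, $F\ge-\frac{s_1}2t^2$ and $s_1<\mu_0\le\mu$. Since $\partial_t(F/t^2)=2\tilde F/t^3$, also $F/t^2\to\infty$.

For the bound we transfer the estimate of \cite{CW} to the tori. Let $\varphi_n'(u)=0$ and $\varphi_n(u)\le b$. Put $m=\|u\|_2^2$ and $A=\int_{\{|u|>\rho_0\}}|u|^q$. Regard $u$ as a periodic function on $\R^N$. Let $v=\chi_ju$, where $\chi_j=\max\{0,1-\dist(\cdot,[0,jn]^N)\}$, and let $\bar v=(\operatorname{sign}L)v$. Then $\|\bar v\|_2=\|v\|_2$, $\|\bar v\|_q\le2\kappa\|v\|_q$, and by \eqref{ims} on $\R^N$,
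\[
\mu_0\|v\|_2^2\le\int_{\R^N}\chi_jf(x,u)\bar v+O(j^{N-1/2}).
\]
Divide by $j^N$ and let $j\to\infty$. With norms on $\T_n$, this gives
\[
\mu_0m\le s_1m+2\kappa D_2A^{1-1/q}\|u\|_q\le s_1m+2\kappa D_2(A+\rho_0^{q-2}m).
\]
Also $D_1A\le b+s_2m$, because $\varphi_n(u)=\int\tilde F(x,u)$. By $(\mathbf f_3)$, $m$ and $A$ are bounded. Then $\fa(u)=\int uf(x,u)$ bounds $\|u\|$. Proposition \ref{crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(ii)]
Condition $(\mathbf A_2)$ holds with $p=q$, and $F\ge\frac{c_0}q|t|^q-\frac\lambda{c_0r}|t|^r$. Consider $|t|\le2$ and $|t|\ge2$ separately, and note that $\inf_{q>r}2^{q-r}/q>0$. This shows that $F\ge-\frac\mu4t^2$ for all $\lambda$ below a number independent of $q$. So Lemma \ref{geom} applies.

Let $\varphi_n'(u)=0$, and put $A=\int ug(x,u)$ and $B=\lambda\int uh(x,u)$. By $(\mathbf G)$,
\begin{equation}\label{energy}
\varphi_n(u)\ge\Big(\frac12-\frac1{\gamma_h}\Big)(\vartheta A-B),\qquad \vartheta=\frac{1/2-1/\gamma_g}{1/2-1/\gamma_h}>1 .
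\end{equation}
We show that $B\le\frac{1+\vartheta}2A$ for small $\lambda$. Until then, $C$ depends only on $N,\mu,\|V\|_\infty,c_0$.

Let $\tau\in(0,1)$ and $R\ge10N$. Call a cube $K$ heavy if $\int_K|u|^q>\tau$. Let $\Sigma$ be the set of centres of heavy cubes, so that $\#\Sigma\le CA/\tau$. Put $\chi=\chi_0(\dist(\cdot,\Sigma))$, where $\chi_0(t)$ equals $0$ for $t\le R$, $\log(t/R)/\log R$ for $R\le t\le R^2$, and $1$ for $t\ge R^2$. If $\Sigma=\emptyset$, put $\chi=1$.

If $K$ meets the support of $\chi$, then $K^*$ contains no heavy cube. Testing the equation with $\chi_K^2u$ then gives
\[
\|u\|_{H^1(K)}^2\le C\int_{K^*}(u^2+|u|^q)\le C\|u\|_{L^q(K^*)}^2 .
\]
For a single centre $y$, the sequence $(\sup_{x\in K}|\chi_0'(\dist(x,y))|)_K$ has $\ell^N$-norm at most $C(\log R)^{1/N-1}\le C(\log R)^{-1/2}$. The same bound holds in $\ell^{2q/(q-2)}$, because $2q/(q-2)\ge N$. H\"older's inequality over the cubes yields
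\[
I:=\int|\nabla\chi|^2(u^2+|\nabla u|^2)\le\frac C{\log R}(\#\Sigma)^{1-2/q}A^{2/q}\le\frac{CA}{\tau\log R}.
\]
By \eqref{ims} with $w=(\chi u)^-$ and by \eqref{minus},
\[
[(\chi u)^-]^2\le C\sum_{K\text{ not heavy}}\big(\|u\|_{L^q(K)}^{2q-2}+\lambda^2\|u\|_{L^r(K)}^{2r-2}\big)+CI\le C\tau^{1-2/r}A+C\lambda B+CI .
\]
The set $\{\chi<1\}$ has measure at most $CR^{2N}A/\tau$. So $\lambda\int_{\{\chi<1\}}uh\le C\lambda R^{2N}A/\tau$ by H\"older's inequality. The second identity in \eqref{ims} now gives
\[
-[(\chi u)^-]^2\le\fa(\chi u)\le A-B+C\lambda R^{2N}A/\tau+I .
\]
Altogether,
\[
(1-C\lambda)B\le A+C\Big(\tau^{1-2/r}+\frac1{\tau\log R}+\frac{\lambda R^{2N}}\tau\Big)A .
\]
Choose $\tau$ small, then $R$ large, and then $\lambda_0$ small. We get $B\le\frac{1+\vartheta}2A$ for $\lambda\le\lambda_0$.

Now fix $\lambda\in(0,\lambda_0]$. If $\varphi_n(u)\le b$, then \eqref{energy} bounds $A$ and $B$, and hence $\|u\|_q$ and $\|u\|_r$. Then \eqref{uminus} bounds $[u^-]$, and $[u]^2=A-B+2[u^-]^2$ is bounded. Proposition \ref{crit} applies.
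\end{proof}

For $N\ge3$ let $S$ be the best Sobolev constant of $\R^N$, and put $c_*=S^{N/2}/N$. Apply the Sobolev inequality to $\chi_ju$, where $\sum\chi_j^2=1$ is a periodic smooth partition with small supports. This gives $\Lambda_0>0$, independent of $n$, such that
\begin{equation}\label{sob}
S\|u\|_{2^*}^2\le\|\nabla u\|_2^2+\Lambda_0\|u\|_2^2,\qquad u\in E_n .
\end{equation}
The function $\phi(t)=Nc_*(t^2/2-t^{2^*}/2^*)$, $t\ge0$, has maximum $c_*$, and $\phi(4)<0$.

\medskip
\begin{proof}[Proof of Theorem \ref{thm1}(iii)]
Condition $(\mathbf A_1)$ holds with $p=2^*$. Let $\varphi_n^0$ be the functional for $\lambda=0$. On bounded sets $\varphi_n-\varphi_n^0=O(|\lambda|)$ in $C^1$, uniformly in $n$.

We first estimate the linking level as in \cite{BN,CS}. Since $L$ has negative spectrum, $V\le-c<0$ on some small ball. Let $e=e_\eps$ be the Aubin--Talenti function of scale $\eps$, centred and smoothly cut off in this ball. The standard estimates are
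\[
\|\nabla e\|_2^2=S^{N/2}+O(\eps^{N-2}),\quad \|e\|_{2^*}^{2^*}=S^{N/2}+O(\eps^N),\quad \int(e+e^{2^*-1})=O(\eps^{\frac{N-2}2}),
\]
and $\eps^{2-N}\|e\|_2^2\to\infty$ because $N\ge4$. For $0\le t\le4$ and $w\in E_n^-$, convexity and \eqref{minus} give
\[
\varphi_n^0(te+w)\le\varphi_n^0(te)+t\int eLw+\int(te)^{2^*-1}|w|-\tfrac12[w]^2\le\varphi_n^0(te)+C\eps^{N-2}t^2-\tfrac14[w]^2 .
\]
Fix a small $\eps$. On $\cM=\cM(e,4,2\sqrt{c_*})$ we then have $\sup_n\max_{\cM}\varphi_n^0<b_1<b<c_*$ for suitable $b_1,b$, and $\varphi_n^0\le0$ on $\partial\cM$. Take $s$ and $a$ as in \eqref{sphere} for $\varphi_n^0$, and put $a_1=2a$.

Suppose that $\varphi_n^0(u)\le c_*+1$ and $\|(\varphi_n^0)'(u)\|\le3c_*+1$. Then $\|u\|_{2^*}^{2^*}\le C+C\|u\|$, and testing with $u^+-u^-$ gives $\|u\|\le C+C\|u\|_{2^*}^{2^*-1}$. So $\|u\|<M-1$ for some $M$. Enlarge $M$ so that $\cM\subset\cD_n:=\{\|u\|<M\}$. For small $|\lambda|$, condition (C2) holds with $d=1$, and Lemma \ref{link} gives (C1).

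It remains to check (C3), with $\delta_n=1/n$. For $z\in\cC_n$ we have $\frac1N\|z\|_{2^*}^{2^*}\le b+C|\lambda|+M/n$. Hence $\|z\|_{2^*}^{2^*-2}\le S'<S$ if $|\lambda|$ is small and $n$ is large. Test with $v=\operatorname{sign}(z)\max\{|z|-k,0\}$, where $k\ge1$, and use \eqref{sob}. If $p_0<2^*$ is the growth exponent of $h$, we get
\[
(S-S')\|v\|_{2^*}^2\le k\int_{\{|z|>k\}}|z|^{2^*-1}+Ck^{p_0-2^*}+C/n .
\]
The first term on the right, summed over $k=2^j$, is at most $2\|z\|_{2^*}^{2^*}$. So, given $m$, it is at most $C/m$ for some $j\in[m,2m]$. For this $j$ we have $|z|\le2|v|$ on $\{|z|>2^{2m+1}\}$. Letting $n\to\infty$ and then $m\to\infty$ proves regularity. Proposition \ref{crit} applies.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

In this section $r$ is the exponent in \eqref{model}, and we work in case $(\mathbf A_2)$. We begin with large $\lambda$, using the rescaling and truncation of \cite{B1}.

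\medskip
\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
Put $\nu=\frac12-\frac1r$ and $\ell=\lambda^{-1/(r-2)}$, and let
\[
f(t)=-\big(1-\min\{\lambda^{-1}|\ell t|^{q-r},\nu\}\big)|t|^{r-2}t .
\]
If $Lv=f(v)$, $\ell\|v\|_\infty\le1$ and $\lambda\ge1/\nu$, then $\ell v$ solves \eqref{model}. Condition $(\mathbf A_2)$ holds with any $p\in(r,2^*)$, and
\[
|f|\le|t|^{r-1},\qquad \tfrac1{2r}|t|^r\le-F\le\tfrac1r|t|^r,\qquad -\tilde F\ge\tfrac\nu2|t|^r .
\]
All constants below are independent of $\lambda$ and $q$.

Fix a small $s>0$ such that $\varphi_n<b_1:=-s^2/4$ on the sphere $\cM=\{w\in E_n^-:[w]=s\}$, and put $b=b_1/2$. Choose $\psi\in C_c^\infty$ with $\fa(\psi)=-1$, and let $e_n=\psi^-/[\psi^-]$. Let $\Theta(u)$ be the component of $u^-$ which is $\fa$-orthogonal to $e_n$, and let $\cO=\{u:\fa(u,e_n)<0\}$. Then $\cZ=\{te_n+v:t>0,\ v\in E_n^+\}$ meets $\cM$ only at $se_n$, and transversally. On $\partial\cO\cap\Theta^{-1}(0)=E_n^+$ we have $\varphi_n\ge0$.

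For $u=te_n+v\in\cZ$,
\[
t[\psi^-]=\fa(v,\psi^+)-\int uL\psi\le[v][\psi^+]+C\|u\|_r .
\]
Since $[\psi^-]^2=1+[\psi^+]^2\le C$, the ratio $[\psi^+]/[\psi^-]$ is bounded by a constant less than $1$. Thus $t^2\le[v]^2+C\|u\|_r^2$, and $\varphi_n(u)\ge\frac1{2r}\|u\|_r^r-C\|u\|_r^2\ge a_1$ for some constant $a_1$. Lemma \ref{link} gives (C1) with $\cD_n=E_n$ and $a=a_1-1$.

The bound on $-\tilde F$ gives the Palais--Smale condition on each torus, as in Section 4. It also bounds $\|u\|_r$ at critical points with $\varphi_n\ge a$. At such points $\fa(u)\le0$, so $[u]^2\le2[u^-]^2\le C$ by \eqref{uminus}.

By Remark \ref{global} and Proposition \ref{crit}, the equation $Lv=f(v)$ has infinitely many geometrically distinct solutions with $|v|_*\le C$. As $|Lv|\le|v|^{r-1}$ and $r<2^*$, the usual bootstrap gives $\|v\|_\infty\le C'$. Take $\lambda_\infty=\max\{(C')^{r-2},1/\nu\}$.
\end{proof}

For intermediate $\lambda$ we need a Sobolev inequality whose error is negligible compared with the defocusing term.

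\begin{lemma}\label{sharp}
Let $N\ge3$, and let $r$ and $V$ be as in Theorem \ref{thm2}{\rm(i)}. There are $\gamma>r$ and $C$ such that, for $u\in E_n$ with $\|u\|_{2^*}=1$,
\[
\fa(u)+4[u^-]^2\ge S-C\|u\|_r^\gamma,\qquad \big||u|^{2^*-1}\big|_{1,2}^2\le\|u\|_r^\gamma .
\]
\end{lemma}
\begin{proof}
Let $v=|u|^{2^*-2}u$ and $\zeta=S(\Lambda_0-\Delta)^{-1}v$. Denote by $\langle\cdot,\cdot\rangle$ the form of $\Lambda_0-\Delta$. Then $\langle u,\zeta\rangle=S$. By \eqref{sob}, $\langle\zeta,\zeta\rangle\le S\|\zeta\|_{2^*}\le(S\langle\zeta,\zeta\rangle)^{1/2}$, so $\langle\zeta,\zeta\rangle\le S$. From $\fa(u)=\fa(u-\zeta)+2\fa(u,\zeta)-\fa(\zeta)$ and $[\zeta^-]\le C\|\zeta\|_2$ we obtain
\begin{equation}\label{dual}
\fa(u)+4[u^-]^2\ge S+[u-\zeta]^2-C\int|u\zeta|-C\|\zeta\|_2^2 .
\end{equation}

By Young's inequality for the periodized Bessel kernel, $\|\zeta\|_t\le C\|v\|_s$ if $s\ge1$ and $0\le\frac1s-\frac1t<\frac2N$. By H\"older's inequality,
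\[
\|v\|_{s(\alpha)}\le\|u\|_r^\alpha,\qquad \frac1{s(\alpha)}=\frac\alpha r+\frac{2^*-1-\alpha}{2^*},\qquad 0\le\alpha\le2^*-1 .
\]
We have $\frac1{s(r/2)}-\frac12\in(\frac1N,\frac2N)$, and $s(r/2)>1$ because $r>4/(N-2)$. So for $\gamma$ slightly larger than $r$, the choice $\alpha=\gamma/2$ gives $\|\zeta\|_2^2\le C\|u\|_r^\gamma$ and the second assertion.

If $(\mathbf V)$ holds, then $[u-\zeta]^2\ge\mu_0\|u-\zeta\|_2^2$. Since $\int|u\zeta|\le\|u-\zeta\|_2\|\zeta\|_2+\|\zeta\|_2^2$, the first assertion follows from \eqref{dual}.

Otherwise $N\ge4$ or $r>3+\sqrt3$, and in both cases $r+r'>2^*$, where $r'=r/(r-1)$. This inequality is equivalent to $s(r-1)>1$. Also $\frac1{s(r-1)}-\frac1{r'}=1-\frac r{2^*}\in(0,\frac2N)$. So for $\gamma$ close to $r$, the choice $\alpha=\gamma-1$ gives $\int|u\zeta|\le\|u\|_r\|\zeta\|_{r'}\le C\|u\|_r^\gamma$.
\end{proof}

Fix $q_1\in(r,2^*)$. For $q\in[q_1,2^*)$, the nonlinearity of \eqref{model} satisfies $(\mathbf G)$ with $c_0=1$, $\gamma_g=q_1$ and $\gamma_h=r$. So Theorem \ref{thm1}(ii) and Theorem \ref{thm2}(ii) cover all $\lambda>0$ outside an interval $[\lambda_0,\lambda_\infty]$ which does not depend on $q$. From now on $\lambda$ lies in this interval, $\varphi_n$ is the functional of \eqref{model}, and the hypotheses of Theorem \ref{thm2}(i) are in force. We put $c_*=0$ if $N=2$.

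\begin{lemma}\label{barrier}
For every $M$ there is $\beta_0\in(0,1)$ with the following property. Let $q_j\uparrow2^*$, $\lambda_j\in[\lambda_0,\lambda_\infty]$, and $u_j\in E_{n_j}$ with $[u_j]\le M+1$ and $\|u_j\|_r\le\beta_0$. If the corresponding functionals satisfy $\varphi_{n_j}(u_j)\to c_*$ and $\varphi_{n_j}'(u_j)\to0$, then $\|u_j\|_r\to0$ and $[u_j]^2\to Nc_*$.
\end{lemma}
\begin{proof}
Since $\varphi_{n_j}'(u_j)u_j\to0$, the numbers $\|u_j\|_{q_j}^{q_j}$ are bounded. Along any subsequence we may therefore assume that
\[
\|u_j\|_{q_j}^{q_j}\to A,\qquad \|u_j\|_r\to\beta,\qquad \lambda_j\|u_j\|_r^r\to B,\qquad [u_j^-]\to y .
\]
Then $\fa(u_j)\to A-B$. The convergence of the energy gives
\[
A=Nc_*+kB,\qquad k=N\big(\tfrac12-\tfrac1r\big)\in(0,1).
\]

If $N=2$, then \eqref{uminus} gives $y\le C(A+\beta^{r-1})\le C\beta^{r-1}$. Since $A-B\ge-y^2$, we get $(1-k)B\le C\beta^{2r-2}$.

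If $N\ge3$, then $\|u_j\|_{2^*}$ is bounded in terms of $M$. By interpolation, $\liminf\|u_j\|_{2^*}^{2^*}\ge A\ge S^{N/2}$. Apply Lemma \ref{sharp} to $u_j/\|u_j\|_{2^*}$, and use \eqref{uminus} with $|f|\le C(|t|^{r-1}+|t|^{2^*-1})$. This gives
\[
A-B+4y^2\ge Nc_*-C\beta^\gamma,\qquad y^2\le C(\beta^{2r-2}+\beta^\gamma).
\]
Hence $(1-k)B\le C(\beta^{2r-2}+\beta^\gamma)$.

In both cases $B\ge\lambda_0\beta^r$, and the exponents on the right exceed $r$. So $\beta=0$ if $\beta_0$ is small. Then $y=0$ and $[u_j]^2\to A=Nc_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(i)]
Put $M=4\sqrt{Nc_*}+2$ and take $\beta_0$ from Lemma \ref{barrier}. Let $0<d\le\beta_0/3$ and
\[
\cD_n=\{u\in E_n:\ \|u\|_r<2d,\ [u]<M\}.
\]
These sets are uniformly bounded and $p=q<2^*$, so (C3) holds with the bound $M+1$.

A point within distance $d$ of $\partial\cD_n$ satisfies $\|u\|_r\le3d$ and $[u]\le M+1$, and either $\|u\|_r\ge d$ or $[u]\ge M-1$. By Lemma \ref{barrier} there is $\omega_0=\omega_0(d)>0$ such that
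\[
|\varphi_n(u)-c_*|+\|\varphi_n'(u)\|\ge2\omega_0
\]
at all such points, for all $n$, all $\lambda\in[\lambda_0,\lambda_\infty]$ and all $q$ close to $2^*$. Thus (C2) holds whenever
\[
[a,b]\subset[c_*-2\eps,c_*+2\eps],\qquad 0<12\eps\le d\,\omega_0 .
\]
It remains to verify (C1) with positive levels in such an interval.

\emph{Case $N=2$.} Fix $d$ and $\eps$ as above, and take $e$ and $\Omega$ as in the proof of Lemma \ref{geom}. For $u=te+w$ we have $\frac12\fa(u)\le C\eta^2t^2-\frac13[w]^2$ and $\lambda\|u\|_r^r\le C(\eta^rt^r+[w]^r)$. So there is $C_3$ such that, for small $\eta$,
\[
\varphi_n(u)\le\tfrac14\big(C_3^2\eta^2t^2-[w]^2\big)-\tfrac1q\|u\|_q^q\quad\text{on }\cM=\cM(e,4,4C_3\eta).
\]
Fix $\eta$ so small that $4C_3^2\eta^2<\eps$, $\cM\subset\cD_n$, and $\|w\|_\infty\le2$ on $\cM$. On the face $t=4$ we have $u\ge2$ in $\Omega$. Hence $\varphi_n\le0$ on $\partial\cM$ as soon as $2^q|\Omega|/q\ge\eps$. For each such $q$ and each $\lambda$, \eqref{cell} gives (C1) with $a>0$, $b_1=\eps$ and $b=2\eps$.

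\emph{Case $N\ge3$.} Let
\[
\cO=\{u:\|u\|_r<d\},\qquad \Theta(u)=\big(u^-,\ \|u^+\|_{2^*}-(Nc_*)^{1/2^*}\big).
\]
By Lemma \ref{sharp} and interpolation, we can fix $d$ so small that
\begin{equation}\label{lower}
\varphi_n(u)\ge c_*+\frac{\lambda_0}{2r}\|u\|_r^r-o(1)\quad\text{on }\overline{\cO}\cap\Theta^{-1}(0).
\end{equation}
Here $o(1)\to0$ as $q\to2^*$, uniformly in $u,n,\lambda$. Next fix $R\in(0,1)$ so small that $w\in E_n^-$ and $[w]\le R$ imply $\|w\|_r\le d/2$ and $2^r\lambda_\infty\|w\|_r^r\le\frac14[w]^2$. Then choose $\eps>0$ with
\[
12\eps\le d\,\omega_0,\qquad 3\eps<\min\Big\{c_*,\ \frac{R^2}4,\ \frac{\lambda_0d^r}{2r}\Big\},
\]
and put $a=c_*-2\eps$, $a_1=c_*-\eps$, $b_1=c_*+\eps$ and $b=c_*+2\eps$. For $q$ close to $2^*$, \eqref{lower} gives $\varphi_n\ge a_1$ on $\cO\cap\Theta^{-1}(0)$ and $\varphi_n\ge b$ on $\partial\cO\cap\Theta^{-1}(0)$.

Take $e\in C_c^\infty$ supported in a ball of radius $\eta$, with $\|e\|_{2^*}^{2^*}=Nc_*$ and $\|\nabla e\|_2^2\le Nc_*+\eta$. As $\eta\to0$, we have $\|e\|_s\to0$ for $1\le s<2^*$, $[e^-]\to0$ and $[e]^2\to Nc_*$, uniformly in $n$. For small $\eta$ the cell $\cM=\cM(e,4,R)$ therefore lies in $\cO\cap\cD_n$. The map $\Theta|_{\cM}$ is affine and injective, and it vanishes at one interior point, where $t$ is near $1$ and $w=-te^-$.

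By convexity, $\frac1q|te+w|^q\ge\frac1q|te|^q-|te|^{q-1}|w|$. By \eqref{minus}, $|\fa(e,w)|\le C\|e\|_1$ and $\|w\|_\infty\le C$ on $\cM$. Taking first $\eta$ small and then $q$ close to $2^*$, we get
\[
\varphi_n(te+w)\le\phi(t)-\tfrac14[w]^2+\tfrac\eps2\quad\text{on }\cM,
\]
for all large $n$ and all $\lambda\in[\lambda_0,\lambda_\infty]$. Hence $\varphi_n<b_1$ on $\cM$ and $\varphi_n<a$ on $\partial\cM$. Lemma \ref{link} gives (C1).

In both cases the restrictions on $q$ are independent of $\lambda\in[\lambda_0,\lambda_\infty]$. Proposition \ref{crit} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ack} N. Ackermann, A nonlinear superposition principle and multibump solutions of periodic Schr\"odinger equations, J. Funct. Anal. 234 (2006), 277--320.

\bibitem{BD} T. Bartsch, Y. Ding, On a nonlinear Schr\"odinger equation with periodic potential, Math. Ann. 313 (1999), 15--37.

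\bibitem{BB} F. Bernini, B. Bieganowski, Generalized linking-type theorem with applications to strongly indefinite problems with sign-changing nonlinearities, Calc. Var. Partial Differential Equations 61 (2022), 182.

\bibitem{BBS} F. Bernini, B. Bieganowski, D. Strzelecki, Multiplicity of critical orbits to nonlinear, strongly indefinite functionals with sign-changing nonlinear part, arXiv:2410.13315.

\bibitem{B1} B. Bieganowski, Existence of solutions for a large defocusing parameter in a strongly indefinite Schr\"odinger equation, arXiv:2609.23446.

\bibitem{B2} B. Bieganowski, Monotonicity and breakdown of the ground state level for periodic Schr\"odinger equations with competing nonlinearities, arXiv:2612.46571.

\bibitem{BK} H. Brezis, T. Kato, Remarks on the Schr\"odinger operator with singular complex potentials, J. Math. Pures Appl. 58 (1979), 137--151.

\bibitem{BN} H. Brezis, L. Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents, Comm. Pure Appl. Math. 36 (1983), 437--477.

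\bibitem{CS} J. Chabrowski, A. Szulkin, On a semilinear Schr\"odinger equation with critical Sobolev exponent, Proc. Amer. Math. Soc. 130 (2002), 85--93.

\bibitem{Chang} K.-C. Chang, Infinite Dimensional Morse Theory and Multiple Solution Problems, Birkh\"auser, Boston, 1993.

\bibitem{Chen} S. Chen, Multi-bump solutions for a strongly indefinite semilinear Schr\"odinger equation without symmetry or convexity assumptions, Nonlinear Anal. 68 (2008), 3067--3102.

\bibitem{CW} S. Chen, C. Wang, An infinite-dimensional linking theorem without upper semi-continuous assumption and its applications, J. Math. Anal. Appl. 420 (2014), 1552--1567.

\bibitem{CZR} V. Coti Zelati, P. H. Rabinowitz, Homoclinic type solutions for a semilinear elliptic PDE on $\R^n$, Comm. Pure Appl. Math. 45 (1992), 1217--1269.

\bibitem{GZ} L.-J. Gu, H.-S. Zhou, Infinitely many solutions for a Schr\"odinger equation with sign-changing potential and nonlinear term, arXiv:1903.03012.

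\bibitem{KS} W. Kryszewski, A. Szulkin, Generalized linking theorem with an application to a semilinear Schr\"odinger equation, Adv. Differential Equations 3 (1998), 441--472.

\bibitem{KS2} W. Kryszewski, A. Szulkin, Infinite-dimensional homology and multibump solutions, J. Fixed Point Theory Appl. 5 (2009), 1--35.

\bibitem{Med} J. Mederski, Solutions to a nonlinear Schr\"odinger equation with periodic potential and zero on the boundary of the spectrum, Topol. Methods Nonlinear Anal. 46 (2015), 755--771.

\bibitem{Pan} A. Pankov, Periodic nonlinear Schr\"odinger equation with application to photonic crystals, Milan J. Math. 73 (2005), 259--287.

\bibitem{Sere} \'E. S\'er\'e, Existence of infinitely many homoclinic orbits in Hamiltonian systems, Math. Z. 209 (1992), 27--42.

\bibitem{WZ} M. Willem, W. Zou, On a Schr\"odinger equation with periodic potential and spectrum point zero, Indiana Univ. Math. J. 52 (2003), 109--132.

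\end{thebibliography}
\end{document}
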